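\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\I}{\mathbf{I}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\syz}{Syz}
\DeclareMathOperator{\lm}{in}

\newtheorem{te}{Theorem}[section]
\newtheorem{p}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[te]{Definition}
\newtheorem{pr}[te]{Problem}

\title{A short construction of stable monomial syzygy bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\ge2$ and $N+1\le n\le\binom{d+N}{N}$. We give a short, self-contained
proof that some $n$ monomials of degree~$d$ in $K[X_0,\ldots,X_N]$ have a stable
syzygy bundle, unless $(N,d,n)=(2,2,5)$, where a semistable one is obtained. The
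theorem is due to Costa, Macias Marques and Mir\'o-Roig for $N=2$, and to Macias
Marques and Mir\'o-Roig and, independently, Coand\u{a} for $N\ge3$. The proof
given here treats all $N\ge2$ together, in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field and $R:=K[X_0,\ldots,X_N]$. By a
\emph{family of degree~$d$} we mean a set of at least two monic monomials of
degree $d\ge1$. A family $\I\subset R$ of $n$ monomials generates an
$(X_0,\ldots,X_N)$-primary ideal exactly when it contains $X_0^d,\ldots,X_N^d$.
Its syzygy bundle is then given by the exact sequence
\[0\longrightarrow\syz(\I)\longrightarrow\OO_{\pp^N}(-d)^n
   \longrightarrow\OO_{\pp^N}\longrightarrow0.\]
Stability always means slope stability. Our subject is a question raised by
Brenner \cite[question~7.8]{Bre08}.

\begin{pr}\label{problem}
Given $N+1\le n\le\binom{d+N}{N}$, can a family $\I\subset R$ of $n$ monomials of
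degree~$d$ be chosen so that $\syz(\I)$ is a semistable bundle?
\end{pr}

Brenner also reduced the question to counting. We phrase his condition so that it
applies to families that need not contain the pure powers.

\begin{defin}\label{balanced}
Let $\I$ be a family of $n$ monomials of degree~$d$. Put
$\lambda(\I):=\frac{n-1}{d}$, and for a monomial~$g$ let $k_\I(g)$ be the number
of multiples of~$g$ in~$\I$. We call~$\I$ \emph{balanced} if
\begin{equation}\label{count}
k_\I(g)-1\le\lambda(\I)\,e
\end{equation}
whenever $\deg g=d-e$ with $0<e<d$, and \emph{strictly balanced} if all these
inequalities are strict.
\end{defin}

Inequality~(\ref{count}) is automatic for $e=0$ and for $e=d$. Every family of
degree~$1$ is strictly balanced, and neither notion changes when variables are
added to the ring.

\begin{p}[{Brenner \cite[corollary~6.4]{Bre08}}]\label{criterion}
Let $\I\subset R$ be a family of degree~$d$ containing $X_0^d,\ldots,X_N^d$. If
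$\I$ is balanced, then $\syz(\I)$ is semistable. If $\I$ is strictly balanced,
then $\syz(\I)$ is stable.
\end{p}

For $N\ge2$, problem~\ref{problem} has a positive answer, and the bundle can be
taken stable if $(N,d,n)\ne(2,2,5)$ (theorem~\ref{main}). Costa, Macias Marques
and Mir\'o-Roig \cite{CMMR10} proved this for $N=2$. They list families for each
$n\le18$, and use further constructions for several ranges of larger~$n$. Starting
from that result, Macias Marques and Mir\'o-Roig \cite{Mar09,MMR11} settled
$N\ge3$ by means of four more constructions and long estimates of binomial
coefficients. Coand\u{a} \cite{Coa11} settled $N\ge3$ independently, by induction
on~$N$ and~$d$. He also showed that his argument for $N\ge3$ can do without the
constructions of \cite{CMMR10}, from which he quotes the theorem for $N=2$.

The present proof uses none of these existence results. Picture the monomials of
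degree~$d$ as the lattice points of a simplex. In section~\ref{plane} we place $n$
points as evenly as possible around the boundary of a triangle. For
$3\le n\le3d$, one inequality shows that this family is balanced, and strictly so
except for four pairs $(d,n)$. The family may miss vertices of the simplex, but in
section~\ref{tools} we see that they can always be inserted afterwards by an
exchange. These two observations take the place of the case analysis in
\cite{CMMR10}. Section~\ref{tools} also contains the inductive step, which joins a
family on a facet to a family of degree $d-1$. In section~\ref{space} we check
that this step reaches every $n\ge2d+2$, and deduce the theorem.

Nearly equidistant monomials on the sides of the triangle already occur in several
of the families of \cite{CMMR10}. The scheme of induction on $N$ and~$d$ is
Coand\u{a}'s, and we claim no originality for the idea of the step in
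lemma~\ref{join}. For completeness we include a proof of
proposition~\ref{criterion}, which is a condensed form of the one in
\cite[section~2]{Coa11}.

\section{Small families on the projective plane}
\label{plane}

In this section only $X_0,X_1,X_2$ are used, and their indices are read
modulo~$3$. We walk around the boundary of the triangle by setting
\[m_{id+s}:=X_i^{d-s}X_{i+1}^s\qquad(i\in\zz,\ 0\le s\le d).\]
Thus $m_t$ is defined for all $t\in\zz$, and $m_t=m_{t'}$ if and only if
$t\equiv t'\pmod{3d}$.

\begin{p}\label{triangle}
Let $3\le n\le3d$ and $t_j:=\left\lfloor\frac{3dj+2}{n}\right\rfloor$. Then
$\I:=\{m_{t_j}:j\in\zz\}$ is a balanced family of $n$ monomials of degree~$d$. It
is strictly balanced if
\[(d,n)\notin\{(2,5),\,(3,4),\,(3,7),\,(4,5)\}.\]
\end{p}

\begin{proof}
The sequence $(t_j)$ is strictly increasing and $t_{j+n}=t_j+3d$, so $|\I|=n$. For
$n=3$ we get $\{X_0^d,X_1^d,X_2^d\}$, which is strictly balanced because its
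members are pairwise coprime. Assume $n\ge4$.

Let $g$ be a monomial of degree $d-e$, with $0<e<d$. We may suppose that
$k:=k_\I(g)\ge1$, so that $g$ involves one or two of $X_0,X_1,X_2$. The multiples
of~$g$ on the boundary are the distinct monomials $m_p,\ldots,m_{p+\ell}$, where
\[(p,\ell)=\begin{cases}
(id+v,\ e)&\text{if $g=X_i^uX_{i+1}^v$ with $u,v>0$,}\\
(id-e,\ 2e)&\text{if $g=X_i^{d-e}$.}
\end{cases}\]
Let $t_j,\ldots,t_{j+k-1}$ be the terms lying in $[p,p+\ell]$, and put
$\rho:=3dj+2-np$. The conditions $t_j\ge p$ and $t_{j+k-1}\le p+\ell$ say that
\begin{equation}\label{arc}
\rho\ge0\qquad\text{and}\qquad\rho+3d(k-1)\le n(\ell+1)-1.
\end{equation}
We have to compare $d(k-1)$ with $(n-1)e$.

\medskip
\noindent{\sc Case 1:} $\ell=e$. Here $3d(k-1)<n(e+1)\le2ne\le3(n-1)e$, so
(\ref{count}) holds strictly.

\medskip
\noindent{\sc Case 2:} $\ell=2e$. Subtracting $3(n-1)e$ from both sides of the
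second inequality in~(\ref{arc}) gives
\begin{equation}\label{corner}
\rho+3\big[d(k-1)-(n-1)e\big]\le2-(n-3)(e-1).
\end{equation}
The right-hand side is at most~$2$ and $\rho\ge0$, so the integer in brackets is
at most~$0$. Hence $\I$ is balanced.

Suppose that the integer in brackets is~$0$. Then $d$ divides $(n-1)e$, so
\[\rho=3dj+2-n(id-e)\equiv2+e\pmod d.\]
By~(\ref{corner}), the integer $2-\rho$ is non-negative. Its remainder modulo~$d$
is $d-e$, whence $d-e\le2-\rho\le2$. Using~(\ref{corner}) once more, we have
\[d\in\{e+1,e+2\},\qquad d\mid(n-1)e,\qquad(n-3)(e-1)\le2.\]
If $e=1$, the first two conditions and $4\le n\le3d$ leave $(d,n)=(2,5)$, $(3,4)$
or $(3,7)$. If $e\ge2$, the third leaves $(n,e)=(4,2)$, $(4,3)$ or $(5,2)$, and the
first two then force $(d,n)=(3,4)$ or $(4,5)$.
\end{proof}

\section{Three tools}
\label{tools}

The first tool allows us to ignore the pure powers until the very end.

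\begin{lem}\label{vertices}
Let $n\ge N+1$. If $R$ contains a (strictly) balanced family of $n$ monomials of
degree~$d$, then it contains one that includes $X_0^d,\ldots,X_N^d$.
\end{lem}

\begin{proof}
Let $\I$ be such a family, with $X_i^d\notin\I$. Since $n\ge N+1$, some member
of~$\I$ is not a pure power. Among those members, choose~$f$ with the largest
exponent of~$X_i$, and replace it by~$X_i^d$. The number of multiples of a
monomial~$g$ can increase only if $g$ is a power of~$X_i$ that does not divide~$f$.
Such a~$g$ had no multiple in~$\I$ and now has exactly one, so it
satisfies~(\ref{count}) strictly. The new family is therefore (strictly) balanced,
and it has one more pure power. Repeat until none is missing.
\end{proof}

The second is the inductive step. It yields a strictly balanced family from two
that are only balanced, so the exceptional case $(2,2,5)$ does not propagate.

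\begin{lem}\label{join}
Let $d\ge2$. Let $\A\subset K[X_0,\ldots,X_{N-1}]$ and $\B\subset R$ be balanced
families of degrees $d$ and $d-1$, respectively. If $1<\lambda(\B)<|\A|$, then
$\I:=\A\cup X_N\B$ is strictly balanced.
\end{lem}

\begin{proof}
Write $\alpha,\beta,\lambda$ for $\lambda(\A),\lambda(\B),\lambda(\I)$. As the
union is disjoint,
\[\lambda d=|\A|+\beta(d-1)=(\alpha+\beta)d-(\beta-1).\]
In particular $\lambda>\beta$, because $|\A|>\beta$. Let $g$ be a monomial of degree
$d-e$, with $0<e<d$. If $X_N$ divides~$g$, then
\[k_\I(g)-1=k_\B(g/X_N)-1\le\beta e<\lambda e.\]
Otherwise $k_\I(g)=k_\A(g)+k_\B(g)\le2+\alpha e+\beta(e-1)$, and $\beta>1$ gives
\[k_\I(g)-1\le(\alpha+\beta)e-(\beta-1)
   <(\alpha+\beta)e-(\beta-1)\tfrac{e}{d}=\lambda e.\qedhere\]
\end{proof}

The third is Brenner's criterion. A reader who takes it as known may go directly
to section~\ref{space}.

\begin{proof}[Proof of proposition~\ref{criterion}, after Coand\u{a}]
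Let $n:=|\I|$ and $\lambda:=\lambda(\I)$. The bundle
$\syz(\I)(d)\subset\OO_{\pp^N}^n$ has slope $-1/\lambda$. Let $G$ be a subsheaf of
it, of degree~$-c$ and rank~$r$, with $0<r<n-1$. We must show that
$r\le\lambda c$, with strict inequality if $\I$ is strictly balanced.

The non-zero map
$\OO_{\pp^N}(-c)\cong(\bigwedge^rG)^{\vee\vee}\to\bigwedge^r\OO_{\pp^N}^n$ is given
by forms $p_T$ of degree~$c$, indexed by the $r$-element subsets $T\subset\I$. Write
a basis of the generic fibre of~$G$ as the rows of a matrix, with columns indexed
by~$\I$, and multiply each column by the monomial that indexes it. We obtain an
$r\times n$ matrix~$M$ over the fraction field~$L$ of~$R$. Each of its rows has sum
zero, and its maximal minors are, up to a common factor, the forms
$q_T:=p_T\prod_{f\in T}f$.

Let $\lm(\cdot)$ denote the lexicographic leading monomial, extended
multiplicatively to~$L^*$. Then $V:=\{x\in L^*:\lm(x)\le1\}\cup\{0\}$ is a local
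ring, whose units are the elements with $\lm(x)=1$. Choose~$S$ with $q_S\ne0$ and
$\lm(q_S)$ maximal. By row operations, turn the columns of~$M$ in~$S$ into an
identity matrix, and index the rows by~$S$ accordingly. The maximal minors become
$\pm q_T/q_S\in V$. In particular, all entries lie in~$V$.

The row $f\in S$ has sum zero, so it has a unit entry in some column outside~$S$.
Let $\varphi(f)$ be the leftmost such column. Let $h_1,\ldots,h_s$ be the distinct
values of~$\varphi$, from left to right, and put
$J_i:=\{h_i\}\cup\varphi^{-1}(h_i)$. These sets are disjoint,
$\sum_i(|J_i|-1)=r$, and $2\le|J_i|\le r+1<n$.

Choose any $f_i\in J_i$ for each~$i$, and let
$T:=(S\cup\{h_1,\ldots,h_s\})\setminus\{f_1,\ldots,f_s\}$. Up to sign, $q_T/q_S$ is
the determinant of the submatrix of~$M$ with rows~$f_i$ and columns~$h_i$, where
$i$ runs over the indices with $f_i\ne h_i$. Modulo the maximal ideal of~$V$, this
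submatrix is triangular with non-zero diagonal. Hence $\lm(q_T)=\lm(q_S)$, that is,
\[\lm(p_T)\,h_1\cdots h_s=\lm(p_S)\,f_1\cdots f_s.\]
So $h_1\cdots h_s$ divides the greatest common divisor of all possible right-hand
sides, which is $\lm(p_S)\,g_1\cdots g_s$ with $g_i:=\gcd J_i$. Writing
$\deg g_i=d-e_i$ and comparing degrees, we find $\sum_ie_i\le c$. Therefore,
by~(\ref{count}),
\[r=\sum_i(|J_i|-1)\le\lambda\sum_ie_i\le\lambda c.\]
If $\I$ is strictly balanced, the first inequality is strict. Indeed, $e_i>0$
because $|J_i|\ge2$, and if $e_i=d$ then $|J_i|-1<n-1=\lambda e_i$.
\end{proof}

\section{Stable syzygy bundles of every rank}
\label{space}

Before running the induction, we dispose of the four pairs left out by
proposition~\ref{triangle}. Only the first of them requires a fourth variable.

\begin{lem}\label{four}
The following families are strictly balanced.
\[\renewcommand{\arraystretch}{1.25}
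\begin{array}{c|l|c|l}
(d,n)&\I&\lambda(\I)&\max k_\I(g)\\ \hline
(2,5)&X_0^2,\,X_1^2,\,X_2^2,\,X_3^2,\,X_0X_1&2&2\\
(3,4)&X_0^3,\,X_1^3,\,X_2^3,\,X_0X_1X_2&1&1,\,2\\
(3,7)&X_0^3,\,X_1^3,\,X_2^3,\,X_0X_1X_2,\,X_0^2X_1,\,X_1^2X_2,\,X_2^2X_0&2&2,\,4\\
(4,5)&X_0^4,\,X_1^4,\,X_2^4,\,X_0^2X_1^2,\,X_0X_1X_2^2&1&1,\,2,\,3
\end{array}\]
\end{lem}

\begin{proof}
The last column lists, for $e=1,\ldots,d-1$, the largest number of members with a
common factor of degree $d-e$. In each case this number is $\lambda(\I)e$.
\end{proof}

\begin{p}\label{existence}
Let $N\ge2$, $d\ge1$ and $3\le n\le\binom{d+N}{N}$. Then $R$ contains a balanced
family of $n$ monomials of degree~$d$, and a strictly balanced one if
$(N,d,n)\ne(2,2,5)$.
\end{p}

\begin{proof}
We use induction on $N+d$. For $d=1$, any $n$ variables will do, so let $d\ge2$. If
$n\le2d+1$, apply proposition~\ref{triangle} and lemma~\ref{four}. If $n\ge2d+2$,
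put
\[P:=\tbinom{d+N-1}{N-1},\qquad Q:=\tbinom{d+N-1}{N},\qquad
  a:=\min(P,\,n-d-1),\qquad b:=n-a.\]
We have $P\ge d+1$, $Q\ge\binom{d+1}{2}\ge d+1$ and $n\le P+Q$. Since
$b=\max(n-P,\,d+1)$, it follows that
\[d+1\le a\le P\qquad\text{and}\qquad d+1\le b\le Q.\]
By induction, there is a balanced family $\B\subset R$ of $b$ monomials of degree
$d-1$. There is also a balanced family $\A\subset K[X_0,\ldots,X_{N-1}]$ of $a$
monomials of degree~$d$. For $N\ge3$ this again holds by induction. For $N=2$ we
have $a=d+1$, and we take all monomials of degree~$d$ in $X_0,X_1$; then
$\lambda(\A)=1$ and $k_\A(g)\le e+1$ when $\deg g=d-e$.

Finally, either $b=d+1\le a$, or $a=P$ and $b\le Q=\frac{d}{N}a$. In both cases
$b\le(d-1)a$, so
\[1<\lambda(\B)=\tfrac{b-1}{d-1}<a.\]
By lemma~\ref{join}, $\A\cup X_N\B$ is a strictly balanced family of $n$ monomials.
\end{proof}

\begin{te}\label{main}
Let $N\ge2$ and $N+1\le n\le\binom{d+N}{N}$. If $(N,d,n)\ne(2,2,5)$, then
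$K[X_0,\ldots,X_N]$ contains $n$ monomials of degree~$d$ whose syzygy bundle is
stable. If $(N,d,n)=(2,2,5)$, it contains five quadratic monomials whose syzygy
bundle is semistable.
\end{te}

\begin{proof}
Take the family given by proposition~\ref{existence}, insert the pure powers by
lemma~\ref{vertices}, and apply proposition~\ref{criterion}.
\end{proof}

\end{document}
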